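\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title{Admissible compact induction for locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
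We give a criterion for a compactly induced locally analytic representation to be a finite direct sum of admissible, topologically irreducible compact inductions. We use it to construct admissible, compactly induced supercuspidal representations without locally algebraic vectors for isotropic reductive groups over every $p$-adic field $F\neq\Qp$. Three root systems are excluded when $F$ is quadratic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs locally analytic representations of $p$-adic reductive groups which are compactly induced, topologically irreducible and admissible in the sense of \cite{ST}, but not locally algebraic.

In the smooth theory (see e.g. \cite{BH}), the construction of supercuspidal representations has three ingredients:
\begin{enumerate}[(i)]
\item Admissibility: a cuspidality condition on $V$ makes $\cind_H^GV$ admissible.
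\item Irreducibility: if only $H$ intertwines $V$, then $\cind_H^GV$ is irreducible.
\item Existence: there are pairs $(H,V)$ satisfying both conditions.
\end{enumerate}

Locally analytic analogues were first studied by Kisin--Strauch \cite{KS}. Orlik \cite{O1, O2} induced cuspidal weight modules and Whittaker modules of the Lie algebra. He obtained ind-admissible representations, which are topologically irreducible for simple Whittaker modules. Bode \cite{Bode} proved a version of (ii), gave admissible examples for the Heisenberg group, and asked for general criteria under which a compact induction is both irreducible and admissible.

For a non-compact simple group, the admissible compact inductions that we know of in the literature are all locally algebraic. Other admissible irreducible representations outside the principal series have been found for $\mathrm{GL}_2$, by means of the $p$-adic Langlands correspondence and Drinfeld's coverings (see \cite{DLB, AW}).

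Let $L/\Qp$ be a finite extension. Our main result is the following; the case of most interest is $L=\Qp$.

\begin{thm}\label{main}
Let $F\neq L$ be a finite extension of $L$, and let $\mathbf G$ be a connected reductive group over $F$ such that $G=\mathbf G(F)$ is not compact mod centre. If $[F:L]=2$, assume that the absolute root system has no component of type $A_2$, $A_3$ or $B_2$.

Then there are a finite extension $K/L$, an open subgroup $H\leq G$ which is compact mod centre, and an admissible locally $L$-analytic $H$-representation $V$ over $K$ such that $\pi=\cind_H^GV$ has the following properties.
\begin{enumerate}[(i)]
\item $\pi$ is admissible and topologically irreducible.
\item If $N$ is the unipotent radical of a proper parabolic subgroup, then no non-zero vector of $\pi$ is killed by $\Lie N$. In particular, $\pi$ has no non-zero locally algebraic vectors, and $V$ is infinite-dimensional.
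\item $\pi$ is supercuspidal: it is not a subquotient of $\Ind_P^G\tau$ for any proper parabolic subgroup $P$ and any admissible representation $\tau$ of its Levi quotient.
\end{enumerate}
\end{thm}

This covers $\mathrm{GL}_2(F)$ for every $F\neq\Qp$, and groups of every Dynkin type once $[F:\Qp]\geq3$. There is no restriction on $p$. The method also applies to some non-split groups over $\Qp$ itself (Corollary \ref{inner}). It does not apply to groups which are split over $L$, and we leave these and the three excluded types open.

The general criterion behind the theorem is as follows. Call an admissible representation of a compact open subgroup \emph{cuspidal} if, for each lattice $\Lc$ in the Lie algebra, it has non-zero $\Ad(g)\Lc$-bounded vectors only for $g$ in a set which is compact mod centre (Definition \ref{cusp}).

\begin{thm}\label{criterion}
Let $G$ be a second countable locally $L$-analytic group with compact centre, and let $V$ be a cuspidal representation of a compact open subgroup $H$.
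\begin{enumerate}[(i)]
\item Admissibility: $\cind_H^GV$ is admissible.
\item Irreducibility: If $V$ is topologically irreducible, then $\cind_H^GV$ is a finite direct sum of topologically irreducible representations, each compactly induced from a cuspidal representation of a compact open subgroup.
\end{enumerate}
\end{thm}

The main difficulty is existence. As in \cite{O1, O2}, we induce from Lie algebra modules. Algebraic modules run into Casselman's theorem in the form of Beilinson--Bernstein \cite{BB}: a non-zero finitely generated $U(\g)$-module with infinitesimal character has non-zero $\n$-coinvariants for generic $\n$. Theorem \ref{main}.(ii) shows that the dual statement fails for admissible representations and rational parabolic subgroups.

Our modules are therefore transcendental. They consist of functions on a bounded $m$-dimensional rigid analytic domain which has a finite map to an affine space. For most groups, one part of the Lie algebra acts through this finite map, which gives admissibility. Another part acts through bounded invertible operators, which gives cuspidality. The domain comes from an infinite composition of shears, an idea borrowed from the theory of Fatou--Bieberbach domains, in particular from Globevnik \cite{Glob}. We use shears by high $p$-power powers. As in characteristic $p$, their derivatives are negligible, and this lets a Weyl algebra act on the result. The passage from Weyl algebras to simple Lie algebras rests on work of Joseph \cite{J1,J2} and Brylinski--Kostant \cite{BK}.

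Section 2 contains two lemmas on irreducible representations of compact groups. In section 3, we prove Theorem \ref{criterion} and reduce Theorem \ref{main} to finding suitable Lie algebra modules. Section 4 constructs the modules over the Weyl algebra. In section 5, we apply them to reductive groups.

\section{Irreducible subquotients and semisimplicity}

Throughout, $K$ is a finite extension of $L$, with ring of integers $\O_K$, maximal ideal $\mathfrak m$ and $|p|=p^{-1}$. Subrepresentations are closed, and `irreducible' means topologically irreducible.

For a compact group $H$, write $D(H)=\varprojlim D_r(H)$ for the distribution algebra, and $M_r=D_r(H)\otimes_{D(H)}M$ for a coadmissible module $M$. We use the results of \cite[sections 3 and 6]{ST} freely. In particular, admissible representations form an abelian category, $M\mapsto M_r$ is exact, $M$ has dense image in $M_r$, and closed submodules of $M$ correspond to compatible systems of submodules of the $M_r$.

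\begin{lem}\label{simple}
Every non-zero admissible representation of a compact group $H$ has an irreducible subquotient.
\end{lem}
\begin{proof}
Regarding $H$ as locally $\Qp$-analytic, we may assume $L=\Qp$. By \cite[section 8]{ST}, the $D_r(H)$ can be taken Auslander regular of bounded global dimension. Moreover, each coadmissible module has a filtration by grade which induces the filtration by grade at each level $r$.

Let $M$ be a non-zero subquotient of the dual module whose grade $j$ is maximal. All non-zero subquotients $Q$ of $M$ have grade $j$. Their filtrations by grade therefore have only one step, so each $Q_r$ is zero or of grade $j$. In a descending chain of submodules of $M_r$, only finitely many successive quotients have grade $j$ \cite[section 4]{Lev}. Hence, if $N$ ranges over a totally ordered family of closed submodules, the modules $N_r$ have a least member for each $r$. These least members form a compatible system.

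Fix $r$ with $M_r\neq0$. By the above and Zorn's lemma, there is a minimal closed submodule $N$ with $N_r\neq0$. Every proper closed submodule of $N$ lies in the kernel of $N\to N_r$. The quotient of $N$ by this kernel is thus topologically simple.
\end{proof}

The next lemma is proved in \cite[Proposition 3.7]{Bode} under a uniform simplicity hypothesis. That hypothesis is not available for the subquotients just obtained.

\begin{lem}\label{clifford}
Let $V$ be an irreducible admissible $H$-representation, and let $H'\trianglelefteq H$ be open. Then $V|_{H'}$ is isomorphic to a finite direct sum of $H$-conjugates of one irreducible representation.
\end{lem}
\begin{proof}
Let $M=V'$. Use a presentation of $D(H')$ which is stable under conjugation by $H$, and fix $r$ with $M_r\neq0$. If $N$ is a proper closed $D(H')$-submodule, then $\bigcap_h hN=0$, so $M$ embeds in $\bigoplus_{h\in H/H'}h(M/N)$. In particular, $N_r\neq M_r$.

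Choose such an $N$ with $N_r$ maximal, and enlarge it to the full preimage of $N_r$ in $M$. Then $N$ is a maximal proper closed submodule. The embedding above now proves the claim.
\end{proof}

\section{The cuspidality criterion}

Let $G$ be a second countable locally $L$-analytic group and $\g=\Lie G\otimes_LK$. A \emph{lattice} in $\g$ is a compact open $\O_K$-submodule $\Lc$. We write $U(\Lc)\subseteq U(\g)$ for the $\O_K$-subalgebra it generates.

\begin{defn}\label{cusp}
Let $V$ be an admissible representation of a compact open subgroup $H\leq G$. A vector $v\in V$ is \textbf{$\Lc$-bounded} if $U(\Lc)v$ is a bounded subset of $V$. Put
\[
S(V,\Lc)=\{g\in G: V\text{ has a non-zero }\Ad(g)\Lc\text{-bounded vector}\}.
\]
We call $V$ \textbf{cuspidal} if $S(V,\Lc)$ is compact mod centre for every lattice $\Lc$.
\end{defn}

The set $S(V,\Lc)$ is a union of left cosets of the stabilizer of $\Lc$, which is open. It is unchanged when $H$ is shrunk, and
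\[
S(gV,\Lc)=gS(V,\Lc),\qquad S(V_1\oplus V_2,\Lc)=S(V_1,\Lc)\cup S(V_2,\Lc).
\]
If $\Lc$ lies in the unit ball of $D_r(H)$, then every continuous linear form on $(V')_r$ gives an $\Lc$-bounded vector of $V$. In particular, every vector is bounded for some lattice.

\begin{lem}\label{lift}
For each lattice $\Lc$ there is a lattice $\Lc'$ with the following property. If $V\to Q$ is a surjection of admissible representations of any compact open subgroup $H$, and $g\in G$, then every $\Ad(g)\Lc$-bounded vector of $Q$ lifts to an $\Ad(g)\Lc'$-bounded vector of $V$.

In particular, subquotients of cuspidal representations are cuspidal.
\end{lem}
\begin{proof}
As $H$ is arbitrary, we may conjugate and assume $g=1$. Choose an $\O_L$-lattice $\mathfrak l\subseteq\Lie G\cap p^2\Lc$ so small that $J=\exp\mathfrak l$ is a group whose law is rigid analytic on $\mathfrak l$. Left translation on the Banach space $\O(J)$ of rigid analytic functions gives a continuous $D(J)$-action, which extends to some $D_r(J)$. Let $\Lc'$ be a lattice in the unit ball of $D_r(J)$.

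Let $v\in Q$ be $\Lc$-bounded. Then $f(\exp X)=\sum_jX^jv/j!$ defines a rigid analytic function $f:J\to Q$, and $f(h)=hv$ for $h$ in some open subgroup $H'\leq H\cap J$. By the identity theorem, $f(h'h)=h'f(h)$ for all $h'\in H'$ and $h\in J$. So $f$ lies in $\widetilde Q=\Ind_{H'}^JQ$, realized with $J$ acting by right translation.

The map $\widetilde Q'\to\O(J)$ sending $m$ to $h\mapsto m(hf)$ is continuous and equivariant. It therefore extends to $(\widetilde Q')_r$. Evaluating at $1$, we see that $f$ extends to a continuous linear form on $(\widetilde Q')_r$. This space is closed in $(\widetilde V')_r$, where $\widetilde V=\Ind_{H'}^JV$. By Hahn--Banach, $f$ lifts to an $\Lc'$-bounded vector of $\widetilde V$. Its value at $1$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(i) As an $H$-representation, $\cind_H^GV$ is the direct sum of the admissible representations $V_g=\bigoplus_{x\in HgH/H}xV$, for $g\in H\backslash G/H$. By \cite[Corollary 2.3]{Bode}, it is admissible if, for each $r$, only finitely many $(V_g')_r$ are non-zero.

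Let $\Lc$ lie in the unit ball of $D_r(H)$. If $(V'_g)_r\neq0$, then $V_g$ has a non-zero $\Lc$-bounded vector, and hence so does some summand $xV$. Then $x^{-1}$ lies in the compact set $S(V,\Lc)$. This leaves finitely many double cosets.

(ii) Fix $\Lc$ with $S(V,\Lc)\neq\emptyset$. There are finitely many lattices $\Ad(g)\Lc$ with $g\in S(V,\Lc)$. Let $H'\trianglelefteq H$ be an open subgroup which stabilizes each of them. By Lemma \ref{clifford}, there is an irreducible summand $Q$ of $V|_{H'}$ with $S:=S(Q,\Lc)\neq\emptyset$. The group
\[
H_1=\{g\in G: gS=S\}
\]
is compact and contains $H'$.

Say that a representation has \emph{type $S$} if $S(R,\Lc)=S$ for every non-zero subrepresentation $R$ of its restriction to any open subgroup. The restriction of $Q$ to an open normal subgroup of $H'$ is a sum of $H'$-conjugate irreducible representations. By the choice of $H'$, they all have the same set $S(-,\Lc)$. So $Q$ has type $S$.

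Now $\Ind_{H'}^{H_1}Q=\bigoplus hQ$ is semisimple of finite length over every sufficiently small open normal subgroup of $H_1$, and it has type $S$. By averaging projections \cite[Proposition 3.7.(i)]{Bode}, it is a finite direct sum of irreducible $H_1$-representations $V_i$. These are cuspidal and of type $S$.

We claim that $\cind_{H_1}^GV_i$ is irreducible. A non-zero subrepresentation $\pi$ meets some finite sum $\bigoplus_{g}gV_i$ non-trivially. For a sufficiently small open subgroup, this sum is semisimple, so the intersection contains an irreducible subrepresentation $R$. If $R$ projects non-trivially to $gV_i$, it embeds there, and $S(R,\Lc)=gS$. This determines $gH_1$. Thus $R$ lies in a single summand $gV_i$. So $\pi$ contains $gV_i$, which proves the claim.

Finally, $V$ embeds in $\Ind_{H'}^HQ$. Hence $\cind_H^GV$ embeds in the finite sum $\bigoplus_i\cind_{H_1}^GV_i$ of admissible irreducible representations.
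\end{proof}

For the rest of this section, $G$ is the group of $L$-points of a connected reductive group over $L$. The letter $\n$ denotes $\Lie N\otimes_LK$, where $N$ is the unipotent radical of a proper parabolic subgroup $P$ defined over $L$.

\begin{prop}\label{supercusp}
Let $V\neq0$ be a cuspidal representation of a compact open subgroup $H$.
\begin{enumerate}[(i)]
\item No non-zero vector of $V$ is killed by $\n$.
\item $V$ is not a subquotient of $(\Ind_P^G\tau)|_H$ for any admissible representation $\tau$ of $P/N$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $t$ in the split centre of a Levi subgroup of $P$ such that $\Ad(t)$ expands $\n$. Let $\Lc_0$ be a small Lie lattice spanned by eigenvectors of $\Ad(t)$, and put $\Lc_k=\Ad(t^k)\Lc_0$ for $k\geq0$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{pbw}
U(\Lc_k)\subseteq U(\Lc_0)+U(\g)\n,\qquad U(\Lc_k)\subseteq U(\Lc_0)+\n U(\g).
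\end{equation}

(i) Suppose $\n v=0$ with $v\neq0$, and take $\Lc_0$ so small that $v$ is $\Lc_0$-bounded. Then \eqref{pbw} gives $t^k\in S(V,\Lc_0)$ for all $k$, a contradiction.

(ii) Suppose otherwise. By Lemmas \ref{simple} and \ref{lift}, we may assume that $V$ is irreducible. The representation $\Pi=\Ind_P^G\tau$ is admissible \cite[section 2.1]{Em}; we let $G$ act on it by left translation. Let $C$ be a compact set with $CP=G$. Choose $\Lc$ with $1\in S(V,\Lc)$, and let $\Lc'$ be as in Lemma \ref{lift}. Take $\Lc_0$ so small that $\Ad(g)\Lc_0\subseteq\Lc'$ for all $g\in HC$.

Fix $k$, and let $H'\trianglelefteq H$ be an open subgroup stabilizing $\Ad(c)\Lc_k$ for all $c\in C$. Some irreducible summand $Q$ of $V|_{H'}$ has an $\Lc$-bounded vector $v\neq0$. For some $c\in C$, $Q$ is a subquotient of the space of functions in $\Pi$ supported on $H'cP$. Lift $v$ to an $\Lc'$-bounded function $\phi$ in this space, and put $\mathcal M=\Ad(c)\Lc_k$.

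For $g\in H'c$, we have $\mathcal M=\Ad(g)\Lc_k$, and evaluation at $g$ kills $(\Ad(g)\n)\Pi$. By \eqref{pbw}, every value $\psi(g)$ with $\psi\in U(\mathcal M)\phi$ is therefore the value at $g$ of an element of $U(\Lc')\phi$. So these values lie in a bounded subset of $\tau$ which is independent of $g$.

For $X$ in a sufficiently small $\O_L$-lattice $\mathfrak l\subseteq\Lie G\cap p^2\mathcal M$, we have $\exp(X)\phi=\sum X^j\phi/j!$. Since $\exp(X)\delta\phi=(e^{\operatorname{ad}X}\delta)\exp(X)\phi$, the same formula holds for all $\psi=\delta\phi\in U(\mathcal M)\phi$, with the same $\mathfrak l$. On $H'c$, the functions $\psi$ are thus given by uniformly bounded power series on a fixed finite cover. Hence $\phi$ is $\mathcal M$-bounded, and so is $v$. We conclude that $S(V,\Lc_0)$ meets $Ct^k$ for every $k$, a contradiction.
\end{proof}

We next obtain cuspidal representations from Lie algebra modules. Let $\h\subseteq\g$ be a $K$-Lie subalgebra. Let $W$ be a Fr\'echet $\h$-module whose topology is defined by seminorms for each of which $\h$ acts by bounded operators. An \emph{open lattice} in $W$ is an open $\O_K$-submodule. Consider the following conditions.
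\begin{itemize}
\item[(F)] For each lattice $\Lc\subseteq\h$, there is a finite set $\Sigma\subseteq W$ such that the intersection $W^\circ$ of all $\Lc$-stable open lattices containing $\Sigma$ is open.
\item[(C)] There is a lattice $\Lc_0\subseteq\g$ such that, for every $\n$, the only open lattice stable under $\Lc_0\cap\h\cap\n$ is $W$ itself.
\end{itemize}

\begin{prop}\label{induce}
If some $W\neq0$ satisfies \textup{(F)} and \textup{(C)}, then some compact open subgroup of $G$ has a non-zero cuspidal representation.
\end{prop}
\begin{proof}
Let $\lambda\neq0$ be a continuous linear form on $W$. It extends to the completion of $W$ for one of the given seminorms, on which $\exp X$ acts for small $X\in\h$. Choose a complement $\mathfrak c$ of $\h$ in $\g$. For $w\in W$, the formula
\[
\phi_w(\exp Y\exp X)=\lambda(\exp(X)w)\qquad(Y\in\mathfrak c,\ X\in\h)
\]
defines an analytic function on a fixed neighbourhood of $1$ in the group of $K$-points. Restrict it to a small open subgroup $H=\exp\mathfrak l\leq G$. This gives a non-zero continuous map $W\to\O(H)$, which is $\h$-linear for the right translation action.

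Write $D_r=D_r(H)$, with unit ball $D_r^\circ$. Apply (F) to a lattice $\Lc\subseteq\h\cap D_r^\circ$. Let $M_r$ be the Hausdorff completion of $D_r\otimes_{U(\h)}W$ with respect to the image of $D_r^\circ\otimes W^\circ$, and let $M_r^\circ$ be the closure of that image.

Any continuous $\h$-linear map from $W$ to a Banach $D_r$-module is bounded on $W^\circ$. Indeed, the preimage of a large bounded $D_r^\circ$-stable open lattice is $\Lc$-stable and contains $\Sigma$. So $M_r$ is the universal Banach $D_r$-module receiving such a map. Likewise, the preimage of $D_r^\circ\Sigma+pM_r^\circ$ contains $W^\circ$. Hence $M_r^\circ=D_r^\circ\Sigma+pM_r^\circ$, and $\Sigma$ generates $M_r$.

By universality, $D_r\otimes_{D_{r'}}M_{r'}\cong M_r$ for $r\leq r'$. Thus $M=\varprojlim M_r$ is coadmissible. It is non-zero because of the map $W\to\O(H)$. We show that $V=M'$ is cuspidal.

Let $\Lc\subseteq\g$ be any lattice. Write the Cartan decomposition as $G=CT^+C$, with $C$ compact and $T^+$ the dominant cone in a maximal split torus. If $t\in T^+$ is large mod centre, then some simple root is large on $t$. So $\Ad(t)$ expands the nilradical of the corresponding maximal parabolic by a large factor. Hence there is a set $\Omega$, compact mod centre, such that for each $g\notin\Omega$ we have $\Ad(g)\Lc\supseteq\Lc_0\cap\n$ for some $\n$.

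Let $v\neq0$ be $\Ad(g)\Lc$-bounded. The $H$-translates of $W$ span a dense subspace of $M$, so some $hv$ is non-zero on $W$. The set $U(\Ad(hg)\Lc)hv$ is bounded, hence equicontinuous. Its polar in $W$ is a proper open lattice stable under $\h\cap\Ad(hg)\Lc$. By (C), $hg\in\Omega$. Thus $S(V,\Lc)\subseteq H\Omega$.
\end{proof}

\section{Modules over the Weyl algebra}

Let $\D_m$ be the $m$th Weyl algebra over $K$. We write its standard generators $x_1,\dots,x_m,\partial_1,\dots,\partial_m$ also as $v_1,\dots,v_{2m}$. Points of rigid analytic spaces are $\overline K$-points, and $|\cdot|$ is the maximum norm on tuples.

We consider polynomial maps $\zeta^k:\mathbb A^m\to\mathbb A^{2m}$ over $K$, for $k\geq0$, of the following form. They depend on exponents $N_0,N_1,\dots$, which are powers of $p$. If $a_1,\dots,a_m$ are the coordinates on $\mathbb A^m$, then $m$ of the components of $\zeta^0$ are $(pa_1)^{N_0},\dots,(pa_m)^{N_0}$, and the others are constant. For $k\geq1$,
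\[
\zeta^k=(\mathrm{id}+q_k)\circ\zeta^{k-1},\qquad q_k=\sum_jc_{kj}P_{kj}^{N_k}.
\]
Here $c_{kj}\in\O_K^{2m}$, and $P_k=(P_{kj})_j$ is a finite tuple of polynomials on $\mathbb A^{2m}$ over $\overline K$, each with a $p$-power power defined over $K$. We require that $P_k$ only involves coordinates in which all the $c_{kj}$ vanish. Thus $\mathrm{id}+q_k$ has inverse $\mathrm{id}-q_k$, and each $\zeta^k$ is a finite morphism.

The phrase `for large exponents' means `whenever $N_k\geq\nu_k$ for all $k$', for a suitable sequence $(\nu_k)$.

\begin{defn}
These data form a \textbf{shear system} if there are radii $1\leq r_0<r_1<\cdots$ in $|K^\times|$ and constants $b_k$, independent of the exponents, such that the following hold for large exponents.
\begin{itemize}
\item[(S1)] $\sup_{|z|\leq r_{k-1}}|P_k(z)|<1$ for all $k\geq1$, and $|\zeta^1(0)|\leq r_1$.
\item[(S2)] $|P_k(z')|\leq\max(1,|P_k(z)|)$ whenever $|z'-z|\leq p$.
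\item[(S3)] $|q_k(z)|=|P_k(z)|^{N_k}$ whenever $|P_k(z)|>1$.
\item[(S4)] If the sequence $(\zeta^k(a))_k$ is bounded, then $|\zeta^k(a)|\leq b_k$ for all $k$.
\end{itemize}
An index $i\in\{1,\dots,2m\}$ is \textbf{active} if $\zeta_i^k\neq0$ for some $k$.
\end{defn}

Fix a shear system. We may assume $p^2\leq b_0\leq b_1\leq\cdots$. Take the exponents so large that, in addition,
\begin{equation}\label{exponents}
p^{N_0}\geq b_0,\qquad |N_k|\leq p^{-k-1}b_k^{-2},\qquad |q_k(z)|\leq p^{-k}\ \text{ for }|z|\leq r_{k-1}.
\end{equation}
Put $Y_k=\{a:|\zeta^k(a)|\leq r_k\}$ and $Y=\bigcup Y_k$. Each $Y_k$ is a Weierstrass domain in a large polydisc, and $\zeta^k$ makes it finite over the polydisc of radius $r_k$.

For $l>k$, the maps $\mathrm{id}\pm q_l$ preserve that polydisc. Hence the $Y_k$ increase, and $\zeta=\lim\zeta^l$ exists uniformly on each of them. Moreover,
\begin{equation}\label{levels}
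|\zeta-\zeta^k|\leq p^{-1}\text{ on }Y_k,\qquad Y_k=\{a\in Y:|\zeta(a)|\leq r_k\}.
\end{equation}
By (S4), we have $|\zeta^k|\leq b_k$ and $|a|\leq p^2$ on $Y$.

Let $W=\varprojlim\O(Y_k)$, with the supremum seminorms $\|\cdot\|_k$. It is non-zero, as $0\in Y_1$, and it has dense image in each $\O(Y_k)$. Let $\B$ be the ring of operators on $W$ generated by the $\partial/\partial a_i$ and by the functions in $W$ which are bounded by $1$ on $Y$.

\begin{prop}\label{weyl}
The elements of $\B$ do not increase any of the seminorms $\|\cdot\|_k$, and $\partial\zeta_j/\partial a_i\in p\B$. There is an action of $\D_m$ on $W$ such that $x_i$ acts as $a_i+\zeta_i$ for $i\leq m$, and
\[
v_i-\zeta_i\in p^{-2}\B\qquad\text{for all }i\leq2m.
\]
\end{prop}
\begin{proof}
Put $\Delta^k=\zeta^k-\zeta^{k-1}$, with $\zeta^{-1}=0$. We claim that
\begin{equation}\label{flat}
|\Delta^k(a')-\Delta^k(a)|\leq p^{-k-1}b_k^{-1}\qquad\text{for }a\in Y,\ |a'-a|\leq1.
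\end{equation}
Let $k\geq1$, $z=\zeta^{k-1}(a)$ and $z'=\zeta^{k-1}(a')$. By induction, $|z'-z|\leq1$. Put $\mu=\max(1,|P_k(z)|)$. By (S3), $\mu^{N_k}\leq b_k$. By (S2) and Cauchy's estimates, $|P_k(z')-P_k(z)|\leq\mu/p$. Integral elements which are congruent mod $p$ have $p^j$th powers which are congruent mod $p^{j+1}$. Therefore
\[
|q_k(z')-q_k(z)|\leq|N_k|\mu^{N_k}\leq p^{-k-1}b_k^{-1}.
\]
The case $k=0$ is the same, with the tuple $(pa_i)$ in place of $P_k$. This proves \eqref{flat}.

In particular, $Y_k$ contains the unit polydisc around each of its points. Cauchy's estimates now give the first two assertions. They also give $|\partial\Delta^k/\partial a_i|\leq p^{-k-1}b_k^{-1}$ on $Y$.

Write $\zeta^k+(a,0)=(X^k,y^k)$ with $m$-tuples $X^k,y^k$, for $k\geq-1$. Let $(X,y)$ be the limit. The Jacobian matrix of $X$ is congruent to the identity mod $p$. So the $dX_i$ form a basis of the $1$-forms, and the dual vector fields $\nabla_i$ commute and lie in $\B$. Consider the $1$-form
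\[
\beta=\sum_{k\geq0}\Bigl(y^k\cdot d(X^k-X^{k-1})-X^{k-1}\cdot d(y^k-y^{k-1})\Bigr).
\]
Its $k$th term has coefficients bounded by $p^{-k-1}$ on $Y$. That term differs from $y^k\cdot dX^k-y^{k-1}\cdot dX^{k-1}$ by the exact form $d(X^{k-1}\cdot(y^k-y^{k-1}))$. Hence $y\cdot dX-\beta$ is closed. It follows that
\[
x_i\mapsto X_i,\qquad\partial_i\mapsto\nabla_i+y_i-\beta(\nabla_i)
\]
respects the Weyl relations. This action has the stated properties.
\end{proof}

The next lemma replaces operators by the functions which they approximate.

\begin{lem}\label{lattice}
Let $f_1,\dots,f_n$ be $\O_K$-linear combinations of the $\zeta_i$. Let $u_1,\dots,u_n$ be operators on $W$ with $f_j\in u_j\B+\B$. If an open lattice $\Lambda\subseteq W$ is stable under all $u_j$, then there is $\epsilon>0$ such that $\Lambda$ contains every $w\in W$ which is bounded by $\epsilon$ on
\[
Z=\{a\in Y:|f_j(a)|\leq1\text{ for all }j\}.
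\]
In particular, $\Lambda=W$ if $Z$ is empty.
\end{lem}
\begin{proof}
Choose a ball $\Lambda_0=\{w:\|w\|_l\leq\epsilon_0\}\subseteq\Lambda$, and put $\Lambda_e=\sum_{|\alpha|\leq e}f^\alpha\Lambda_0$. The derivatives of the $f_j$ lie in $\B$, so each $\Lambda_e$ is $\B$-stable. Hence $\Lambda_{e+1}\subseteq\Lambda_e+\sum u_j\Lambda_e$. By induction, $\Lambda_e\subseteq\Lambda$ for all $e$.

The affinoid algebra $\O(Y_l\cap Z)=\O(Y_l)\langle t_1,\dots,t_n\rangle/(t_j-f_j)$ is reduced, so its residue norm is equivalent to its supremum norm \cite[6.2.4]{BGR}. Thus, if $w$ is small enough on $Z$, there are $h_j$ such that $w-\sum(t_j-f_j)h_j$ has norm at most $\epsilon_0$. By density, we may take $h_j\in W[t_1,\dots,t_n]$. Substituting $t_j=f_j$ gives $w\in\Lambda_e$ for some $e$.
\end{proof}

\begin{prop}\label{finite}
Let a Lie algebra $\h$ act on $W$. Suppose that the image of $U(\h)$ lies in an algebra $\A$ of continuous operators which is finitely generated as a left $U(\h)$-module. Suppose also that, for each active $i$, $\A$ contains $\epsilon_iv_i$ for some function $\epsilon_i\in W$ with $|\epsilon_i-1|\leq p^{-1}$ on $Y$. Then $W$ satisfies \textup{(F)}.
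\end{prop}
\begin{proof}
Let $g_1=1,g_2,\dots,g_n$ generate $\A$, and let $\Lc\subseteq\h$ be a lattice. Choose $\lambda\in K$ with $|\lambda|=r_k^{-1}$, and put $u_i=\lambda\epsilon_iv_i$ for active $i$. We fix $k$ so large that $r_k>p^2$ and $g_ju_i\in\sum_lU(\Lc)g_l$ for all $i,j$.

Since $K$ is discretely valued and $Y_k$ is reduced, the unit ball $\O(Y_k)^\circ$ is finite over $\O_K\langle\lambda\zeta^k\rangle$ \cite[6.4.1]{BGR}. Choose a finite subset $\Sigma$ of $W_k^\circ=\{w\in W:\|w\|_k\leq1\}$ which generates it mod $\mathfrak m$. By Proposition \ref{weyl} and \eqref{levels}, $u_i$ preserves $W_k^\circ$ and acts on $W_k^\circ/\mathfrak mW_k^\circ$ as $\lambda\zeta_i^k$. If $R$ is the $\O_K$-algebra generated by the $u_i$, we obtain
\begin{equation}\label{nakayama}
W_k^\circ=R\Sigma+\mathfrak m^eW_k^\circ\qquad\text{for all }e.
\end{equation}

Let $\Lambda$ be an $\Lc$-stable open lattice containing $\bigcup_jg_j\Sigma$. Then
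\[
\Lambda'=\{w:g_jw\in\Lambda\text{ for all }j\}\subseteq\Lambda
\]
is an $R$-stable open lattice containing $\Sigma$. Lemma \ref{lattice} applies with $f_i=\lambda\zeta_i$, and $Z=Y_k$ by \eqref{levels}. So $\Lambda'$ contains some $\mathfrak m^eW_k^\circ$. By \eqref{nakayama}, it contains $W_k^\circ$.
\end{proof}

\begin{lem}\label{slide}
For every set $E$ of $m+1$ indices, there is a shear system whose active indices lie in $E$.
\end{lem}
\begin{proof}
Identify $E$ with $\mathbb Z/(m+1)$. Put $z_0=0$, $z_i=(pa_i)^{N_0}$ for $1\leq i\leq m$, and
\[
z_{k+m}=z_{k-1}+(p^kz_k)^{N_k}\qquad(k\geq1).
\]
Let $\zeta^k$ have the entry $z_j$ in position $j\bmod(m+1)$ for $k\leq j\leq k+m$, and zeros outside $E$. With $r_k=p^k$, conditions (S1)--(S3) are clear.

For (S4), assume $N_j\geq j+m+1$ and fix a point $a$. Call $j$ \emph{escaping} if $|z_j|>p^{j+1}$ and $|z_j|\geq|z_i|$ for all $i<j$. For such $j$,
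\[
|z_{j+m}|=|p^jz_j|^{N_j}>\max(|z_j|,p^{j+m+1}).
\]
So an index $i\in\{j+1,\dots,j+m\}$ which maximizes $|z_i|$ is again escaping, and the sequence is unbounded. The first $j$ with $|z_j|>p^{j+1}$, if there is one, is escaping. A bounded sequence therefore satisfies $|z_j|\leq p^{j+1}$ for all $j$.
\end{proof}

\section{Existence of cuspidal representations}

We give two constructions. The first needs a sufficiently large Dynkin diagram and uses Lemma \ref{slide}. The second treats $\mathrm{PGL}_2(F)$, for which the diagram is too small when $[F:L]=2$. We enlarge $K$ whenever convenient.

\subsection{Non-split groups}

Let $\s$ be a split simple Lie algebra with highest root $\theta$ and dual Coxeter number $h^\vee$. Put $\kappa=\kappa(\s)=h^\vee-1$. The coroot $\theta^\vee$ defines a grading $\s=\s_{-2}\oplus\dots\oplus\s_2$. Here $\s_1\oplus\s_2$ is a Heisenberg algebra of dimension $2\kappa-1$, with centre $\s_2=Ke_\theta$. Put $\s^\natural=[\s_0,\s_0]$ and $\mathfrak r=K\theta^\vee\oplus\s_1\oplus\s_2$. We use the following results.
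\begin{enumerate}[(a)]
\item There is a homomorphism $\Phi:U(\s)\to\D_\kappa[x_1^{-1}]$ with $\Phi(e_\theta)=x_1$. In type $A$, it is the Fourier transform of the action on an affine chart of projective space. In the other types, it is Joseph's minimal realization \cite{J1,J2}. In that case $\Phi$ induces an isomorphism $U(\mathfrak r)[e_\theta^{-1}]\cong\D_\kappa[x_1^{-1}]$, and the associated variety of $\ker\Phi$ is the closure of the minimal nilpotent orbit.
\item For the inclusions $\s\subset\s'$ of types $A_2\subset G_2$ and $G_2\subset D_4$, the closure of the minimal nilpotent orbit of $\s'$ is finite over $\s^*$ \cite{BK}.
\end{enumerate}
These statements over $\mathbb C\cong\overline{\mathbb Q}_p$ involve finitely many coefficients, so they hold over $K$.

\begin{defn}
A \textbf{realization of excess $n-b$} of a semisimple Lie algebra $\s$ consists of a subalgebra $\h\subseteq\s$ and homomorphisms
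\[
U(\h)\to\A\subseteq\D_n[x_1^{-1},\dots,x_b^{-1}]
\]
with the following two properties. The algebra $\A$ is finitely generated as a left $U(\h)$-module. For each standard generator $v\notin\{x_1,\dots,x_b\}$, it contains $\epsilon v$ for some monomial $\epsilon$ in $x_1,\dots,x_b$.
\end{defn}

Define $s(\s)=1,2,4$ for $\s$ of type $A_1,A_2,G_2$ respectively. For all other simple $\s$, put
\[
s(\s)=\kappa(\s)-1+s(\s^\natural).
\]
Here and below, $s$ and $\kappa$ are extended additively to semisimple algebras.

\begin{lem}\label{excess}
Every split semisimple $\s$ has a realization of excess $s(\s)$. For simple $\s$, we have $s(\s)=\kappa(\s)$ in types $A_1,A_2,A_3,B_2$, and $s(\s)>\kappa(\s)$ otherwise.
\end{lem}
\begin{proof}
Taking tensor products reduces us to simple $\s$. In type $A_1$, map $\s$ onto the span of the squares of linear forms in $x_1,\partial_1$, and take $\A=\D_1$.

In types $A_2$ and $G_2$, take $\h=\s$ and $\A=\Phi(U(\s'))$, with $\s'$ as in (b). Passing to associated graded algebras shows that $\A$ is finite over $U(\s)$. The second property holds because $\A\supseteq\Phi(U(\mathfrak r))$. The excess is $\kappa(\s')-1$, which equals $2$ and $4$ respectively.

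In the remaining cases, let $(\h^\natural,\A^\natural)$ be a realization of $\s^\natural$. Put $\h=\h^\natural\ltimes(\s_1\oplus\s_2)$ and $\A=\D_{\kappa-1}\otimes\A^\natural$. Setting $e_\theta=1$ maps $U(\s_1\oplus\s_2)$ onto $\D_{\kappa-1}$. Each $X\in\h^\natural$ acts symplectically on $\s_1$, so it defines a symmetric quadratic element $Q_X\in\D_{\kappa-1}$. Send $X$ to $Q_X\otimes1+1\otimes X$. The image of $U(\h)$ is the tensor product of $\D_{\kappa-1}$ with the image of $U(\h^\natural)$, so we obtain a realization of the required excess.

For the last assertion, note that $\kappa=1,2,3$ in types $A_1,A_2,G_2$. In types $A_3$ and $B_2$, $\s^\natural$ has type $A_1$. In all other types, $\s^\natural$ has rank at least $2$, so $s(\s^\natural)\geq2$.
\end{proof}

\begin{lem}\label{generic}
Let $E$ be an irreducible algebraic representation of a split semisimple group over a $p$-adic field $K_0$. Let $\ell\in E^*$ be the coordinate of a highest weight vector. Then there is an element $\gamma$ of the group, defined over a finite extension of $K_0$, with $\ell(\gamma v)\neq0$ for all non-zero $v\in E(K_0)$.
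\end{lem}
\begin{proof}
Let $(e_i)$ be a $K_0$-basis of $E$. The functions $\gamma\mapsto\ell(\gamma e_i)$ are linearly independent polynomials on the positive unipotent subgroup, which is an affine space. They remain independent on the curve $(t,t^N,t^{N^2},\dots)$ for large $N$. If $t$ has sufficiently large degree over $K_0$, their values at $t$ are linearly independent over $K_0$.
\end{proof}

For a subset $I$ of the absolute Dynkin diagram, let $\g_I$ be the derived algebra of the corresponding Levi subalgebra.

\begin{thm}\label{nonsplit}
Let $\mathbf G$ be a connected semisimple group over $L$. Let $I,J$ be disjoint subsets of its absolute Dynkin diagram, not joined by an edge. Assume that
\begin{enumerate}[(i)]
\item $I$ is not contained in the Levi type of any proper parabolic subgroup defined over $L$;
\item $s(\g_J)>\kappa(\g_I)$.
\end{enumerate}
Then, for suitable $K$, some compact open subgroup of $\mathbf G(L)$ has a non-zero cuspidal representation.
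\end{thm}
\begin{proof}
\emph{Choice of $\h$.} Let $K_0$ be a finite splitting field, and apply Lemma \ref{generic} to a representation of regular highest weight. We obtain a finite extension $K_1/K_0$ and opposite Borel subgroups $\mathbf B,\mathbf B^-$ over $K_1$ such that every Borel subgroup over $K_0$ is opposite to $\mathbf B^-$. Every such subgroup is then $u\mathbf Bu^{-1}$ with $u\in\mathbf U^-(K_1)$, where $\mathbf U^-$ is the unipotent radical of $\mathbf B^-$. The elements $u$ which occur form a compact set $\Omega$, as the $K_0$-points of the flag variety are compact.

Form root spaces with respect to $\mathbf B\cap\mathbf B^-$. Let $\mathfrak q\supseteq\Lie\mathbf B^-$ be the parabolic subalgebra whose Levi factor has simple roots $I\cup J$, and let $\mathfrak u$ be its nilradical. Choose a realization $U(\h_J)\to\D_n[x_1^{-1},\dots,x_b^{-1}]$ of $\g_J$ with $n-b>\kappa(\g_I)$. Put
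\[
\h=(\g_I\times\h_J)\ltimes\mathfrak u.
\]

\emph{Choice of $W$.} Let $m=n+\kappa(\g_I)$. Write $\D_m=\D_n\otimes\bigotimes_\s\D_{\kappa(\s)}$, where $\s$ runs over the simple factors of $\g_I$. We have $2n-b\geq m+1$. By Lemma \ref{slide}, there is a shear system whose active indices all belong to generators of $\D_n$ other than $x_1,\dots,x_b$. Let $W$ be the resulting $\D_m$-module.

Each generator $x_i$ which is inverted, either in the realization or in one of the maps $\Phi$, is inactive and acts as $a_i$. We let it act as $p^{-3}(1+p^3a_i)$ instead. This preserves the Weyl relations. As $|p^3a_i|\leq p^{-1}$ on $Y$, the localized algebras now act on $W$. By Proposition \ref{finite}, $W$ satisfies (F) for $\h_J$.

Let $\mathcal E$ be the Banach algebra of operators on $W$ whose norms with respect to the $\|\cdot\|_k$ are bounded independently of $k$. For a simple factor $\s$ of $\g_I$, all generators of $\D_{\kappa(\s)}$ are inactive. So $\Phi(\s)\subseteq\mathcal E$ by Proposition \ref{weyl}, and $\Phi(e_\theta)\in\mathcal E^\times$.

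Apply Lemma \ref{generic} to the adjoint representation of $\s$ over $K_1$. We get an automorphism $\gamma$ over $K$ such that the $e_\theta$-coordinate $c(X)$ of $\gamma X$ is non-zero for all $0\neq X\in\s(K_1)$. By compactness, $|c(X)|/|X|$ is bounded away from zero for these $X$. For $t\in K$ large, let $X\in\s$ act on $W$ by
\[
\Phi\bigl(\Ad(\theta^\vee(t))\gamma X\bigr)=t^2\bigl(c(X)\Phi(e_\theta)+O(|X|/|t|)\bigr).
\]
Then every non-zero element of $\s(K_1)$ acts by a unit of $\mathcal E$. Letting $\mathfrak u$ act by zero makes $W$ an $\h$-module, and it still satisfies (F).

\emph{Condition \textup{(C)}.} Let $\n$ belong to a proper parabolic subgroup defined over $L$. This subgroup contains a Borel subgroup over $K_0$, so it is conjugate to a standard one by some $u\in\Omega$. By (i), there is $\alpha\in I$ with $X=\Ad(u)e_\alpha\in\n$.

Let $\s$ be the simple factor containing $e_\alpha$. Both $\s+\mathfrak u$ and $\mathfrak u$ are ideals of $\mathfrak q$, so $X$ lies in $\s+\mathfrak u$ but not in $\mathfrak u$. As $X$ is defined over $K_1$, it acts by a unit of $\mathcal E$.

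The elements $X=\Ad(u)e_\alpha$, for $u\in\Omega$ and $\alpha\in I$, form a compact set. So there is an integer $e$ such that all $p^{-e}X$ have inverses of norm less than $1$ in $\mathcal E$. Let $\Lc_0$ be a lattice containing all $p^{-e}X$. For $w\in W$, we have $(p^{-e}X)^{-j}w\to0$. An open lattice stable under $p^{-e}X$ therefore contains $w$. This proves (C), and Proposition \ref{induce} applies.
\end{proof}

\subsection{The group $\mathrm{PGL}_2(F)$}

Here we use two copies of $\mathfrak{sl}_2$, neither of which acts boundedly. We choose the shears so that $\zeta(Y)$ keeps a fixed distance from the planes which correspond to rational Borel subgroups.

\begin{thm}\label{gl2}
Let $F\neq L$ be a finite extension of $L$. For suitable $K$, some compact open subgroup of the locally $L$-analytic group $\mathrm{PGL}_2(F)$ has a non-zero cuspidal representation.
\end{thm}

Let $\varpi$ be a uniformizer of $F$, let $\eta=|\varpi|$, and let $q$ be the size of the residue field. Assume that $K$ contains all conjugates of $F$ and has a larger residue field. Fix distinct $L$-embeddings $\sigma_0,\sigma_1:F\to K$.

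Take $m=2$, and write $\mathbb A^4$ as the product of an even and an odd plane, corresponding to the factors of $\D_2=\D_1\otimes\D_1$. A \emph{form} will mean a primitive linear form on $\O_F^2$. We evaluate forms on the even plane via $\sigma_0$, and on the odd plane via $\sigma_1$.

\begin{lem}\label{avoid}
There is a shear system such that, for large exponents and every form $\ell$,
\[
\max\bigl(|\ell(\zeta_{\mathrm{even}})|,|\ell(\zeta_{\mathrm{odd}})|\bigr)\geq p^3\quad\text{on }Y.
\]
\end{lem}
\begin{proof}
\emph{The shears.} Put $T=p^3$. Choose numbers in $p^{\mathbb Z[1/p]}$ with
\[
T/\eta>T_1^+>T_1>T_2^+>T_2>\dots>T.
\]
Put $r_k=T\eta^{-k}$, $\rho_k=T_k\eta^{-k}$ and $\rho_k^+=T_k^+\eta^{-k}$. The $\rho_k^+$ increase to infinity. As the residue field of $K$ is larger than that of $F$, there is $c_*\in\O_K^2$ with $|\ell(c_*)|=1$ for all forms $\ell$, in either plane.

Fix $k\geq1$. Let $\alpha,\beta$ run over a set of forms representing $\mathbb P^1(\O_F/\varpi^{k+1})$. There are $e+1=(q+1)q^k$ of them. For $\alpha\neq\beta$, put $d_{\alpha\beta}=|\det(\alpha,\beta)|\geq\eta^k$. The product $d=\prod_{\beta\neq\alpha}d_{\alpha\beta}$ is independent of $\alpha$. Counting the $\beta$ which are congruent to $\alpha$ modulo each $\varpi^i$ gives
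\begin{equation}\label{count}
d\eta^k=\eta^{q+\dots+q^k}\geq\eta^e.
\end{equation}
Choose $t,\lambda\in\overline K$, each with a $p$-power power in $K$, such that $|t|=T_k$ and $|\lambda|=(d\rho_k^e)^{-1}$. On the plane of parity $k$, define
\[
P_\alpha=\lambda\prod_{\beta\neq\alpha}\beta,\qquad P_*=\lambda t^{-1}\prod_\beta\beta,\qquad q_k=c_*P_*^{N_k}+\sum_\alpha c_\alpha P_\alpha^{N_k}.
\]
Here $q_k$ takes values in the other plane, and $c_\alpha\in\O_K^2$ is a primitive vector there with $\alpha(c_\alpha)=0$.

Let $z_0$ be a multiple of $c_*$ of norm $T/\eta$. Put $z_1=((pa_1)^{N_0},(pa_2)^{N_0})$ and
\[
z_{k+1}=z_{k-1}+q_k(z_k).
\]
The map $\zeta^k$ consists of $z_k$ and $z_{k+1}$, each in the plane of its parity.

\emph{Conditions \textup{(S1)--(S3)}.} For $|z|\leq r_{k-1}$, \eqref{count} gives
\[
|P_k(z)|\leq(d\eta^k)^{-1}(|z|/\rho_k)^e\leq(T/T_k)^e<1.
\]
Also $\zeta^1(0)=(z_0,0)$, so (S1) holds.

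Given any $z$, let $\alpha$ minimize $|\alpha(z)|$. The ultrametric inequality gives
\begin{equation}\label{tree}
|\beta(z)|=\max(|\alpha(z)|,d_{\alpha\beta}|z|)\qquad(\beta\neq\alpha).
\end{equation}
In particular, $|P_k(z)|\geq|P_\alpha(z)|\geq(|z|/\rho_k)^e$. Let $R_k$ be the set of $z$ with $|z|\leq\rho_k$ and $|\alpha(z)|\leq T_k$. It is stable under translations of size at most $p$. By \eqref{tree}, $|P_k|\leq1$ on $R_k$.

For $z\notin R_k$, \eqref{tree} gives $|\beta(z)|>T_k$ for all $\beta\neq\alpha$. Hence
\[
|P_k(z)|=|\lambda|T_k^{-1}\prod_\beta\max(|\beta(z)|,T_k),
\]
and only $P_\alpha$ and $P_*$ can attain this maximum. The formula implies (S2). Since $c_\alpha,c_*$ form a basis of $\O_K^2$, (S3) follows as well.

\emph{Condition \textup{(S4)}.} Suppose that $|z_k|>\max(\rho_k^+,|z_{k-1}|)$. As $\rho_k^+>\rho_k$, for large $N_k$ we have
\[
|q_k(z_k)|\geq(|z_k|/\rho_k)^{N_k}>\max(\rho_{k+1}^+,|z_k|).
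\]
So the same inequality holds with $k+1$ in place of $k$, and the sequence is unbounded. Since $|z_0|\leq\rho_1^+$, a bounded sequence must satisfy $|z_k|\leq\rho_k^+$ for all $k\geq1$.

\emph{The distance estimate.} We prove by induction that
\begin{equation}\label{distance}
\max(|\ell(z_{k-1})|,|\ell(z_k)|)\geq T_k\quad\text{on }Y.
\end{equation}
For $k=1$, this holds by the choice of $z_0$. To pass from $k$ to $k+1$, we may assume $|\ell(z_k)|<T_{k+1}$. Then $|\ell(z_{k-1})|\geq T_k$, so it suffices to show that $|\ell(q_k(z_k))|<T_k$.

If $z_k\in R_k$, this is clear, as $|q_k(z_k)|\leq1$. Suppose that $z_k\notin R_k$. Scale $\ell$ by a unit so that $\ell\equiv\alpha\bmod\varpi^{k+1}$ for one of the representatives $\alpha$. Then
\[
|\alpha(z_k)|\leq\max(T_{k+1},\eta^{k+1}\rho_k^+)=T_{k+1}.
\]
So $\alpha$ is the minimizing form, and all the other components of $P_k(z_k)$ are bounded by $(T_{k+1}/T_k)|P_\alpha(z_k)|$. We have $|\ell(c_\alpha)|\leq\eta^{k+1}$, and $(T_{k+1}/T_k)^{N_k}\leq\eta^{k+1}$ for large $N_k$. By (S3) and the bounds on $z_{k\pm1}$, we also have $|P_\alpha(z_k)|^{N_k}\leq\rho_{k+1}^+$. Therefore
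\[
|\ell(q_k(z_k))|\leq\eta^{k+1}\rho_{k+1}^+=T_{k+1}^+<T_k.
\]
This proves \eqref{distance}, and the lemma follows by letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gl2}]
Let $W$ be the $\D_2$-module given by Lemma \ref{avoid}, and take $\h=\g=\prod_\sigma\mathfrak{sl}_2(K)$. Let the factors indexed by $\sigma_0,\sigma_1$ act through the quadratic elements of the two copies of $\D_1$. Let the other factors act by zero. Proposition \ref{finite}, with $\A=\D_2$, gives (F).

The nilpotent elements of $\mathfrak{sl}_2(F)$ correspond to the multiples of squares of forms. So for each $\n$ there is a form $\ell$ such that $\n$ contains $u_0^2$ and $u_1^2$, where $u_i$ is $p^2\sigma_i(\ell)$ evaluated on the generators of the $i$th copy of $\D_1$. Choose a lattice $\Lc_0$ containing all these squares.

Let $\Lambda$ be an open lattice stable under $u_0^2$ and $u_1^2$. As $u_0$ and $u_1$ commute, the open lattice $\{w: w,u_0w,u_1w,u_0u_1w\in\Lambda\}$ is stable under both. Apply Lemma \ref{lattice} with $f_0=p^2\ell(\zeta_{\mathrm{even}})$ and $f_1=p^2\ell(\zeta_{\mathrm{odd}})$. The set $Z$ is empty by Lemma \ref{avoid}, so $\Lambda=W$. Thus (C) holds, and Proposition \ref{induce} applies.
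\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $Z_G$ be the centre of $G$. The group $G/Z_G$ has trivial centre and is open in $\mathbf G^{\mathrm{ad}}(F)=\prod_i\mathbf G_i(F_i)$. Here each $\mathbf G_i$ is absolutely simple over a finite extension $F_i$ of $F$. We first find a non-zero cuspidal representation for each factor.

If $\mathbf G_i$ is anisotropic, take the trivial representation. If it is isotropic of type $A_1$, use Theorem \ref{gl2}. Otherwise, let $\s$ be its split Lie algebra and $f=[F_i:L]\geq2$. The Dynkin diagram of $\mathrm{Res}_{F_i/L}\mathbf G_i$ consists of $f$ copies of that of $\s$. Let $I$ be one copy, and let $J$ be the union of the others. The type of a proper parabolic subgroup over $L$ is Galois stable, so it omits a vertex of every copy. By Lemma \ref{excess} and our hypothesis, $(f-1)s(\s)>\kappa(\s)$. So Theorem \ref{nonsplit} applies.

Take a common coefficient field $K$ and form the completed external tensor product of these representations. It is admissible, its dual being the inverse limit of the completed tensor products of the Banach levels. It is also cuspidal: contracting a non-zero bounded vector with suitable linear forms gives a non-zero bounded vector in each factor.

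Restrict this representation to a compact open subgroup of $G/Z_G$. By Lemmas \ref{simple} and \ref{lift}, it has an irreducible cuspidal subquotient. Theorem \ref{criterion} now yields a compact open subgroup $H/Z_G$ and a cuspidal representation $V$ of it such that $\pi=\cind_H^GV$ is admissible and irreducible. This proves (i).

The restriction of $V$ to a compact open subgroup of $H$ is cuspidal relative to $G$, and so are its conjugates. Since $\pi=\bigoplus gV$ as a $\g$-module, (ii) follows from Proposition \ref{supercusp}.(i). A non-zero finite-dimensional $\g$-module has non-zero $\n$-invariants, which gives the stated consequences. Finally, $V$ is a direct summand of $\pi|_H$, so (iii) follows from Proposition \ref{supercusp}.(ii). \qed

\medskip

The same argument applies to every reductive group over $L$ whose adjoint group satisfies the hypotheses of Theorem \ref{nonsplit}. The following example includes the case $L=\Qp$.

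\begin{cor}\label{inner}
Let $D$ be a central division algebra of dimension $d^2$ over $L$, with $d\geq4$, and let $n\geq2$. Then the conclusions of Theorem \ref{main} hold for $G=\mathrm{GL}_n(D)$.
\end{cor}
\begin{proof}
Number the vertices of the Dynkin diagram $1,\dots,nd-1$. Take $I=\{d,2d,\dots,(n-1)d\}$ and $J=\{2,d+2,\dots,(n-1)d+2\}$. Every proper parabolic subgroup over $L$ omits a vertex of $I$, and $s(\g_J)=n>n-1=\kappa(\g_I)$.
\end{proof}

\end{document}
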